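\documentclass[twoside, centertags]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\Tot}{Tot}
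\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The Waldhausen trace and transfer maps]{On the compatibility of the Waldhausen trace with transfer maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fibrations, with homotopy finite fibers and total space of finite type, for which the Waldhausen trace carries the $A$-theory transfer to the Becker--Gottlieb transfer up to weak homotopy. This happens exactly when the corresponding square of free loop spaces commutes up to weak homotopy on the homotopy fixed points of the circle. The two composites then agree as maps of spectra after completion at any prime. No assumption is made on fundamental groups. Examples show that the finite type hypothesis, the completion and the fixed points are all needed. As an application, compatibility fails for every non-trivial finite covering.
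\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interaction between transfer maps and the splitting of Waldhausen's algebraic $K$-theory of spaces. We start by describing the problem and its present status.

\medskip

\noindent The unit map $\eta_X\colon QX_+\to A(X)$ has a natural retraction, the Waldhausen trace $\Tr_X\colon A(X)\to QX_+$. A fibration $p\colon E\to B$ with homotopy finite fibers has an $A$-theory transfer $p^*$ and a Becker--Gottlieb transfer $\tr_p$ \cite{BG}, so we can form the square
\begin{equation}\label{star}\tag{$\ast$}
\vcenter{\xymatrix{
A(B)\ar[d]_{p^*}\ar[r]^{\Tr_B} & QB_+\ar[d]^{\tr_p}\\
A(E)\ar[r]_{\Tr_E} & QE_+.
}}
\end{equation}
It \emph{commutes up to weak homotopy} if its two composites become homotopic after precomposition with any map from a finite complex. The following is known.
\begin{itemize}
\item[(A)] The two composites agree on the summand $QB_+$ (Lind--Malkiewich \cite{LM}; see also \cite{CCRY}).
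\item[(B)] If Becker--Gottlieb transfers are functorial, then \eqref{star} commutes up to weak homotopy for every $p$. This is the argument of Raptis \cite[Theorem 4.2]{Ra}. It was stated unconditionally on the basis of \cite{KM}, where an error was later found. Functoriality does hold on $\pi_0$ \cite{KMR}.
\item[(C)] Becker--Gottlieb transfers are not functorial. Lehner--Malkiewich--Naef \cite{LMN} found a three-sheeted covering for which \eqref{star} fails on $\pi_1$. The counterexample of Naef--Stoll \cite{NaS} gives a circle bundle for which it fails rationally.
\end{itemize}
Thus the conclusion of Raptis' theorem is a property that a fibration may or may not have, and the problem is to decide which fibrations have it. The trace factors through $QLX_+$, where $LX$ is the free loop space, so a sufficient condition is the commutativity of
\begin{equation}\label{starstar}\tag{$\ast\ast$}
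\vcenter{\xymatrix{
QLB_+\ar[d]_{\THH(p^*)}\ar[r]^{\ev} & QB_+\ar[d]^{\tr_p}\\
QLE_+\ar[r]_{\ev} & QE_+.
}}
\end{equation}
Raptis asked whether the known failure of \eqref{starstar} disappears on the homotopy fixed points of the circle group $\TT$ \cite[5.2]{Ra}, and whether weak homotopy can be improved to homotopy in \eqref{star} \cite[5.1]{Ra}. By (C), both questions have to be asked for one fibration at a time.

\medskip

Our main result (Theorem \ref{main}) applies whenever the integral homology of $E$ is finitely generated in each degree, for instance when $B$ has finite skeleta. It states that the following are equivalent:
\begin{itemize}
\item \eqref{star} commutes up to weak homotopy;
\item \eqref{star} commutes as a square of spectra after completion at each prime;
\item \eqref{starstar} commutes up to weak homotopy on $(QLB_+)^{h\TT}$;
\item the difference of the two composites in \eqref{starstar}, precomposed with the circle transfer of $LB$, is a phantom map of spectra.
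\end{itemize}
The last two conditions involve no algebraic $K$-theory. In particular, the answer does not depend on the $K$-groups of $\ZZ[\pi_1B]$, which are unknown in general.

We give two applications. Over any connected base, weak commutativity of \eqref{star} forces the Lefschetz number of every monodromy map to equal the Euler characteristic of the fiber. Hence \emph{a finite covering has this property only if it is trivial} (Corollary \ref{monodromy}). Over finite graphs and closed negatively curved manifolds, weak commutativity implies commutativity as a square of infinite loop spaces (Corollary \ref{aspherical}).

The theorem is sharp in three respects. There is a fibration over a finite complex for which \eqref{star} commutes up to weak homotopy but not up to homotopy. There is a sphere bundle over $S^{12}$ for which \eqref{star} commutes but \eqref{starstar} does not. Finally, the equivalence is false without the hypothesis on $E$.

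The proof plays off two properties of the circle transfer $t\colon\Sigma^\infty\Sigma\CP^\infty_+\to\Sph$ against each other. A high smash power of $t$ vanishes in the completed $K$-theory of $\ZZ$. On the other hand, by a form of the Segal conjecture, no power of $t$ annihilates a non-zero map from a finite torsion spectrum to a suspension spectrum of finite type. The difference between $A$-theory and topological cyclic homology is a $K(\ZZ)$-module. So a class in $\TC$ that detects non-commutativity can be multiplied by powers of $t$ until it comes from a map of a finite complex into $A(B)$, and it still detects non-commutativity. This reduces the problem to $\TC$, which was computed by B\"okstedt--Hsiang--Madsen.

\medskip

\noindent\textbf{Organization of the paper.} Section 2 introduces the obstruction to the commutativity of \eqref{starstar}. Section 3 establishes the two properties of $t$. Section 4 contains the main theorem and its applications, Section 5 the three examples, and Section 6 some closing remarks.

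\section{The free loop transfer}

\subsection{Recollections}
We work in the $\infty$-categories of spaces and spectra, and group actions are understood in the Borel sense. We write $\Sph[X]=\Sigma^\infty X_+$, and $\bA(X)$ for the connective spectrum of $A(X)$ \cite{Wa}.

For a spectrum $Z$ with $\TT$-action, there is a natural cofiber sequence
$$\Sigma Z_{h\TT}\xrightarrow{\Nm}Z^{h\TT}\longrightarrow Z^{t\TT}$$
\cite[I.4]{NS}. Let $u\colon Z^{h\TT}\to Z$ be the forgetful map. The \emph{circle transfer} is $\trf=u\circ\Nm$. Its restriction to $\Sigma Z$ is denoted by $d$; on homology this is, up to sign, the action of the fundamental class of $\TT$. For the trivial action on $\Sph$, the circle transfer is a map
$$t\colon\Sigma\Sph[B\TT]\to\Sph,$$
and for the trivial action on any $Z$ it is $Z\wedge t$.

Let $\Perf(X)$ be the category of compact local systems of spectra on $X$. The natural map $\bA(X)\to K(\Perf(X))$ is an isomorphism on homotopy groups in positive degrees, and $\THH(\Perf(X))\simeq\Sph[LX]$. This gives the Dennis trace
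$$D_X\colon\bA(X)\to\Sph[LX],$$
which factors through $u\colon\Sph[LX]^{h\TT}\to\Sph[LX]$. We write $c$ for the inclusion of the constant loops and $\ev$ for evaluation at $1\in\TT$. Then $\Tr_X=\ev\circ D_X$.

For a map $f\colon X\to Y$, the functor $f_!\colon\Perf(X)\to\Perf(Y)$ induces $\Sph[Lf]$ on $\THH$. For a fibration $p\colon E\to B$ with homotopy finite fibers, the functor $p^*\colon\Perf(B)\to\Perf(E)$ induces the $A$-theory transfer and the \emph{free loop transfer} $\THH(p^*)$. See \cite{LM,CCRY} for these facts.

\begin{theorem}[Lind--Malkiewich]\label{LM}
The composite $\ev\circ\THH(p^*)\circ c$ is homotopic to $\tr_p$. If $p$ is a finite covering, then $\THH(p^*)$ is the transfer of the covering $LE\to LB$.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.2 and Corollary 1.5]{LM}.
\end{proof}

\subsection{The obstruction map}

\begin{definition}
For an exact functor $\Phi\colon\Perf(X)\to\Perf(Y)$, let
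$$\delta(\Phi)=\ev\circ\THH(\Phi)\circ(1-c\circ\ev)\colon\Sph[LX]\to\Sph[Y].$$
For a fibration $p$ with homotopy finite fibers, let $\delta_p=\delta(p^*)$.
\end{definition}

By Theorem \ref{LM} and the naturality of the Dennis trace,
\begin{equation}\label{defect}
\ev\circ\THH(p^*)-\tr_p\circ\ev=\delta_p,\qquad \Tr_E\circ p^*-\tr_p\circ\Tr_B=\delta_p\circ D_B.
\end{equation}
For a local system $V$ of finite spectra on $X$, let $\ch_V\colon\Sph[LX]\to\Sph$ be the map induced on $\THH$ by the functor $\colim_X(V\wedge-)$. On $\pi_0$, it sends a loop to the Lefschetz number of its monodromy on $V$. The following rules will be used in the examples.

\begin{proposition}\label{rules}
\begin{itemize}
\item[(a)] $\delta$ is additive on cofiber sequences of exact functors. Moreover, $\delta(f_!\Phi)=f_*\delta(\Phi)$ and $\delta(f_!)=0$.
\item[(b)] $\delta_{p\times\Id_Z}=\delta_p\wedge\ev_Z$ for every space $Z$.
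\item[(c)] $\THH(V\wedge-)$ is the diagonal of $\Sph[LX]$ followed by $\Id\wedge\ch_V$.
\item[(d)] Let $p'\colon E'\to B$ and $\kappa\colon U\to B$ have homotopy finite fibers, let $i\colon U\to E'$ be a map over $B$, and let $\xi$ be a vector bundle on $U$. Form $p\colon E=E'\cup_U S^\xi\to B$ by attaching the fiberwise one-point compactification of $\xi$ along its section at infinity. If $j\colon E'\to E$ is the inclusion and $s\colon U\to E$ is the zero section, then
$$\delta_p=j_*\delta_{p'}+s_*\delta(S^\xi\wedge\kappa^*(-)).$$
If $\xi$ is trivial of rank $n\geq1$, the last term is $(-1)^n(ji)_*\delta_\kappa$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (a) follows from the additivity of $\THH$ and the naturality of $\ev$. Parts (b) and (c) hold because $\THH$ is symmetric monoidal. For (c), note that $V\wedge-$ is the pushforward along the diagonal of $X$ followed by $\Id\otimes\colim_X(V\wedge-)$.

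In (d), $E$ is the homotopy pushout of $E'\leftarrow S(\xi)\to U$. By descent, the identity functor on local systems over $E$ is the pushout of the functors $k_!k^*$, where $k$ runs over the maps from these three spaces to $E$. Hence the cofiber of $j_!j^*\to\Id$ is $s_!(S^\xi\wedge s^*(-))$. Precompose with $p^*$ and apply (a).
\end{proof}

\section{The circle transfer}

\subsection{Preliminaries on phantom maps}
Throughout, $\ell$ denotes a prime and $Z^\wedge$ the $\ell$-completion of a spectrum $Z$. A finite spectrum $K$ is \emph{$\ell$-torsion} if its identity has $\ell$-power order. In this case $[K,Z]=[K,Z^\wedge]$. A map of spectra is \emph{phantom} if it vanishes on every finite spectrum mapping to its source. A space has \emph{finite type} if its integral homology is finitely generated in each degree.

\begin{lemma}\label{phantom}
Let $Y$ have finite type. A map $Z\to\Sph[Y]^\wedge$ that vanishes on all finite $\ell$-torsion spectra is null. A map $Z\to\Sph[Y]$ is phantom if and only if it becomes null in $\Sph[Y]^\wedge$ for every $\ell$.
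\end{lemma}
\begin{proof}
For finite $K$, the group $[K,\Sph[Y]]$ is finitely generated and $[K,\Sph[Y]^\wedge]$ is its $\ell$-adic completion. The latter groups are compact, so by the usual inverse limit argument every phantom map into $\Sph[Y]^\wedge$ is null. An element of $[K,\Sph[Y]^\wedge]$ that vanishes on the fiber of $\ell^r\colon K\to K$ for all $r$ is infinitely $\ell$-divisible, hence zero. Both claims follow.
\end{proof}

\subsection{The Segal conjecture for $\ell$-finite spaces}
A space is \emph{$\ell$-finite} if it has finitely many components, each with finitely many non-zero homotopy groups, all of which are finite $\ell$-groups. Let $C\subset\TT$ be the subgroup of order $\ell$. The class of $\ell$-finite spaces is closed under finite limits and under $(-)^{hC}$. For a space $X$ with $C$-action, consider
$$s_X\colon\Sph[X^{hC}]\to\Sph[X]^{hC}\to\Sph[X]^{tC}.$$
We start from the following extension of the theorems of Lin and Gunawardena.

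\begin{theorem}[Lun{\o}e-Nielsen--Rognes, Nikolaus--Scholze]\label{diagonal}
If $X=\map(C,Y)$ is coinduced from a space $Y$, then $s_X$ is an $\ell$-adic equivalence.
\end{theorem}
\begin{proof}
The map $s_X$ is the Tate diagonal of $\Sph[Y]$. See \cite{LNR} and \cite[Theorem III.1.7]{NS}.
\end{proof}

We need the same conclusion for all $\ell$-finite $X$. For classifying spaces of finite groups, results of this kind are in \cite{MSZ}. We do not know a reference for the general case, so we include a proof. The use of the Eilenberg--Moore theorem in it is modeled on \cite{DS}.

\begin{lemma}\label{EM}
Let $P$ be the pullback of a diagram $X_1\to Y\leftarrow X_2$ of $\ell$-finite spaces. Then $\Sph[P]\to\Tot\Sph[X_1\times Y^\bullet\times X_2]$ is an $\ell$-adic equivalence. If $Y$ is connected, all partial totalizations are connective.
\end{lemma}
\begin{proof}
Suppose first that $Y$ is connected. The $s$-th layer of the $\Tot$-tower is $\Sigma^{-s}\Sph[X_1\times X_2]\wedge(\Sigma^\infty Y)^{\wedge s}$, which is connective. Since $H\FF_\ell$ has finite skeleta, smashing with it commutes with the limit of this tower. The Eilenberg--Moore theorem \cite{Dw}, \cite[1.1]{Lu} applies, because $\pi_1Y$ is a finite $\ell$-group and so acts nilpotently on the mod $\ell$ homology of the fibers. It says that our map is a mod $\ell$ homology isomorphism. Both spectra are bounded below, so it is an $\ell$-adic equivalence.

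In general, we may assume that $X_1$ maps to a single component $Y'$ of $Y$. Forgetting the codegeneracies does not change the totalization. After this, $X_1\times Y^\bullet\times X_2$ is the disjoint union of the part in which all coordinates lie over $Y'$, to which the first case applies, and a remainder. In degree $n$ the remainder is $\coprod_{a+b=n}X_1\times(Y')^a\times W_b$, where $W_b\subset Y^b\times X_2$ consists of the points whose first coordinate does not lie over $Y'$. Its cochain complex of stable homotopy groups is the total complex of a first quadrant double complex. For fixed $b$, the complex $a\mapsto\pi_*\Sph[X_1\times(Y')^a\times W_b]$ is contracted by omitting the last $Y'$-coordinate. So the remainder has vanishing Bousfield--Kan $E_2$-term, and its totalization is trivial.
\end{proof}

\begin{proposition}\label{segal}
The map $s_X$ is an $\ell$-adic equivalence for every $\ell$-finite space $X$ with $C$-action.
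\end{proposition}
\begin{proof}
Call $X$ \emph{good} if the conclusion holds. A finite disjoint union of $C$-spaces is good if and only if each summand is. Induced spaces $C\times Z$ are good, as the source and target of $s_{C\times Z}$ vanish.

Let $\mathcal G_0$ be the class of $C$-spaces coinduced from $\ell$-finite spaces, and let $\mathcal G_{n+1}$ be the class of pullbacks of diagrams of $C$-spaces in $\mathcal G_n$. Each $\mathcal G_n$ is closed under finite products. We show by induction that its members are good. For $n=0$ this is Theorem \ref{diagonal}.

Let $P=X_1\times_YX_2$ with $X_1,X_2,Y\in\mathcal G_n$. The part of $P$ over the non-invariant components of $Y$ is induced. Let $Y'$ be an invariant component, with preimages $X_1'$, $X_2'$ and $P'$. Each $X_1'\times(Y')^s\times X_2'$ is a summand of a member of $\mathcal G_n$, so it is good. By Lemma \ref{EM}, applied to the homotopy fixed points, $\Sph[(P')^{hC}]$ is $\ell$-adically the totalization of the sources of the maps $s_{X_1'\times(Y')^\bullet\times X_2'}$. The Tate construction commutes with limits of towers of connective spectra, since $BC$ has finite skeleta. So Lemma \ref{EM}, applied over the connected space $Y'$, shows that $\Sph[P']^{tC}$ is $\ell$-adically the totalization of their targets. Hence $P'$ is good, and so is $P$.

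Now let $X$ be any $\ell$-finite $C$-space, and let $C$ act freely on $S^{2m-1}\subset\mathbb C^m$. Since $X$ is truncated, $X\to\map(S^{2m-1},X)$ is an equivalence for large $m$. A free $C$-cell structure on the sphere exhibits the target as an iterated pullback of members of $\mathcal G_0$. So $X$ lies in some $\mathcal G_n$.
\end{proof}

\subsection{Smash powers of the circle transfer}
Write $t^N\colon\Sigma^N\Sph[B\TT^N]\to\Sph$ for the $N$-th smash power of $t$. When $Y$ is a point, the splitting in the next proof is part of the Segal conjecture for the circle \cite{Fe}.

\begin{proposition}\label{detect}
Let $Y$ have finite type, let $K$ be a finite $\ell$-torsion spectrum, and let $f\colon K\to\Sph[Y]$ be non-zero. For every $N$, there is a finite subcomplex $P\subset B\TT^N$ such that the following composite is non-zero:
$$K\wedge\Sigma^N\Sph[P]\xrightarrow{K\wedge t^N}K\xrightarrow{f}\Sph[Y].$$
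\end{proposition}
\begin{proof}
The source of the composite is again finite and $\ell$-torsion, so by induction it suffices to treat $N=1$.

Suppose first that $Y$ is $\ell$-finite, and give it the trivial $\TT$-action. The two maps defining $s_Y$ are $\TT/C$-equivariant. By Proposition \ref{segal}, the composite
$$\Sph[Y^{hC}]^{h(\TT/C)}\to\Sph[Y]^{h\TT}\to\Sph[Y]^{t\TT}\to(\Sph[Y]^{tC})^{h(\TT/C)}$$
is an $\ell$-adic equivalence. So is the last map, by \cite[Lemma II.4.2]{NS}. After $\ell$-completion the middle map therefore has a section, and $\Nm$ has a retraction. Hence so does
$$\nu\colon\Sigma\Sph[Y]\to\Sigma\Sph[Y]\wedge\Sph[B\TT]\xrightarrow{\Nm}\Sph[Y]^{h\TT}=F(\Sph[B\TT],\Sph[Y]).$$
Up to sign, $\nu$ is adjoint to $\Sph[Y]\wedge t$. Indeed, by naturality of the norm, both correspond to the smash product of $\Sph[Y]$ with the equivariant map $\Sigma\Sph\to\Sigma F(\Sph[\TT],\Sph)\simeq\Sph[\TT]\to\Sph$. It follows that $f\circ(K\wedge t)$ is non-zero as a map to $\Sph[Y]^\wedge$. By Lemma \ref{phantom}, it is non-zero on $K\wedge\Sigma\Sph[\CP^m]$ for some $m$.

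For general $Y$, it suffices to find a map to an $\ell$-finite space under which $f$ stays non-zero. The $\ell$-finite spaces $Y_\alpha$ under $Y$ form a cofiltered system, and $\colim H^*(Y_\alpha;\FF_\ell)\cong H^*(Y;\FF_\ell)$ because each $K(\FF_\ell,n)$ is $\ell$-finite. All these groups are finite in each degree. So the connective spectra $Q_\alpha=\mathrm{cofib}(\Sph[Y]\to\Sph[Y_\alpha])$ have pro-trivial mod $\ell$ homology in each degree. Let $K^\vee$ be the dual of $K$. Then $[\Sigma K,Q_\alpha]=\pi_1(Q_\alpha\wedge\tau_{\leq1}K^\vee)$, and $\tau_{\leq 1}K^\vee$ is built from finitely many shifts of $H\FF_\ell$. Thus the system $[\Sigma K,Q_\alpha]$ is pro-trivial. Consequently $[K,\Sph[Y]]\to[K,\Sph[Y_\alpha]]$ is injective for some $\alpha$.
\end{proof}

The next statement is in the spirit of Mitchell's use of transfers to study $K(\ZZ)$ \cite{Mi}.

\begin{proposition}\label{nilpotent}
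For large $N$, the map $M\wedge t^N$ is null for every module $M$ over $K(\ZZ)^\wedge$.
\end{proposition}
\begin{proof}
The spectra $Z$ such that $Z\wedge t^N$ is null for some $N$ form a thick subcategory, since the exponents add in cofiber sequences. It contains the ring spectrum $KU^\wedge$, because $\CP^\infty$ has no $K$-theory in odd degrees. So it contains $L_{K(1)}\Sph$. Indeed, for odd $\ell$ this is the fiber of a self-map of $KU^\wedge$. For $\ell=2$ it is the fiber of a self-map of $KO^\wedge$, and we use that $KO/\eta\simeq KU$ with $\eta$ nilpotent.

Hence $t^N$ vanishes in $L_{K(1)}K(\ZZ)$ for large $N$. By the Lichtenbaum--Quillen theorem for $\ZZ$, a consequence of the work of Rost and Voevodsky, the map $K(\ZZ)^\wedge\to L_{K(1)}K(\ZZ)$ is an isomorphism on homotopy groups in large degrees (see \cite[2.2]{CL}, and \cite{RW} for $\ell=2$). The source of $t^N$ is $(N-1)$-connected. So $t^N$ vanishes in $K(\ZZ)^\wedge$ for large $N$, which implies the claim.
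\end{proof}

\section{Comparison of transfer maps}

\subsection{Preliminaries on topological cyclic homology}
Let $X$ be based and connected, and put $R=\Sph[\Omega X]$. After $\ell$-completion, $D_X$ factors as
$$\bA(X)\to K(R)^\wedge\xrightarrow{\mathrm{trc}}\TC(R)^\wedge\xrightarrow{\beta}\Sph[LX]^\wedge.$$

\begin{theorem}[Dundas--Goodwillie--McCarthy]\label{DGM}
The cofiber of $\mathrm{trc}$ is equivalent to the cofiber of $K(\ZZ[\pi_1X])^\wedge\to\TC(\ZZ[\pi_1X])^\wedge$. In particular, it is a $K(\ZZ)^\wedge$-module.
\end{theorem}
\begin{proof}
See \cite[Theorem 7.0.0.2]{DGM}. The last claim holds because the cyclotomic trace is multiplicative \cite{BGT}.
\end{proof}

Let $\varphi\colon LX\to LX$ be given by $\varphi(\gamma)(z)=\gamma(z^\ell)$. It is equivariant if $\TT$ acts on the source through the $\ell$-th power map. It therefore induces a self-map $\widetilde\varphi$ of $\Sph[LX]^{h\TT}$ with
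\begin{equation}\label{lift}
u\circ\widetilde\varphi=\varphi\circ u.
\end{equation}

\begin{theorem}[B\"okstedt--Hsiang--Madsen]\label{BHM}
There is a cartesian square
$$\xymatrix{
\TC(R)^\wedge\ar[r]\ar[d]_\beta & (\Sigma\Sph[LX]_{h\TT})^\wedge\ar[d]^{\trf}\\
\Sph[LX]^\wedge\ar[r]_{1-\varphi} & \Sph[LX]^\wedge.
}$$
\end{theorem}
\begin{proof}
See \cite[Section 5]{BHM} and \cite[Theorem IV.3.6]{NS}.
\end{proof}

\subsection{The main result}
We first prove a statement about arbitrary stable maps out of a free loop space.

\begin{theorem}\label{general}
Let $X$ be any space, let $Y$ have finite type, and let $\delta\colon\Sph[LX]\to\Sph[Y]^\wedge$ be a map of spectra. The following are equivalent:
\begin{itemize}
\item[(1)] $\Omega^\infty(\delta\circ D_X)$ is weakly homotopic to the trivial map;
\item[(2)] $\delta\circ D_X$ is null;
\item[(3)] $\delta\circ u\colon\Sph[LX]^{h\TT}\to\Sph[Y]^\wedge$ is null;
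\item[(4)] $\delta\circ\trf\colon\Sigma\Sph[LX]_{h\TT}\to\Sph[Y]^\wedge$ is null.
\end{itemize}
\end{theorem}
\begin{proof}
Since $D_X$ factors through $u$, we have $(3)\Rightarrow(2)\Rightarrow(1)$.

$(4)\Rightarrow(3)$. Let $K$ be a finite $\ell$-torsion spectrum. A map $g\colon K\to\Sph[LX]^{h\TT}$ corresponds to an equivariant map $g'\colon K\to\Sph[LX]$, where $K$ has the trivial action. By naturality of the circle transfer,
$$\delta ug\circ(K\wedge t)=\delta\circ\trf\circ\Sigma g'_{h\TT}=0.$$
Proposition \ref{detect} gives $\delta ug=0$, and Lemma \ref{phantom} gives $\delta u=0$.

$(1)\Rightarrow(4)$. Condition (1) passes to the components of $X$, and (4) can be checked on each component. So we may assume that $X$ is based and connected. We extend $\delta$ over $\Sph[LX]^\wedge$ and claim that $\delta\beta=0$.

Otherwise, by Lemma \ref{phantom}, there are a finite $\ell$-torsion spectrum $K$ and a map $g\colon K\to\TC(R)^\wedge$ with $\delta\beta g\neq0$. Choose $N$ so large that Proposition \ref{nilpotent} applies and that $\Sigma^NK\simeq\Sigma^\infty W$ for a connected based finite complex $W$. By Proposition \ref{detect}, there is a finite complex $P\subset B\TT^N$ such that
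$$h\colon\Sigma^\infty(W\wedge P_+)\simeq K\wedge\Sigma^N\Sph[P]\xrightarrow{K\wedge t^N}K\xrightarrow{g}\TC(R)^\wedge$$
satisfies $\delta\beta h\neq0$. Let $M$ be the cofiber of $\mathrm{trc}$. The composite of $h$ with the map to $M$ factors through $M\wedge t^N$, which is null by Theorem \ref{DGM} and Proposition \ref{nilpotent}. So $h$ lifts to $K(R)^\wedge$. Its source is a finite $\ell$-torsion spectrum, so it lifts further to $K(R)$. Its source is also $0$-connected, so it lifts to $\bA(X)$. The adjoint is a map from the finite complex $W\wedge P_+$ to $A(X)$ on which $\Omega^\infty(\delta D_X)$ is essential. This contradicts (1) and proves the claim.

The square in Theorem \ref{BHM} is also cocartesian. As $\delta\beta=0$, there is a map $\varepsilon\colon\Sph[LX]^\wedge\to\Sph[Y]^\wedge$ with
$$\varepsilon\circ(1-\varphi)=\delta\qquad\text{and}\qquad\varepsilon\circ\trf=0.$$
The implication $(4)\Rightarrow(3)$, applied to $\varepsilon$, gives $\varepsilon u=0$. By \eqref{lift}, we get $\delta u=\varepsilon u-\varepsilon u\widetilde\varphi=0$. Hence $\delta\circ\trf=\delta u\circ\Nm=0$.
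\end{proof}

\begin{theorem}\label{main}
Let $p\colon E\to B$ be a fibration with homotopy finite fibers. Suppose that $E$ has finite type, as is the case if $B$ is a CW complex with finite skeleta. The following are equivalent:
\begin{itemize}
\item[(a)] The square \eqref{star} commutes up to weak homotopy.
\item[(b)] For every prime $\ell$, the $\ell$-completion of \eqref{star} commutes up to homotopy as a square of spectra.
\item[(c)] The square \eqref{starstar} commutes up to weak homotopy after precomposition with $(QLB_+)^{h\TT}\to QLB_+$.
\item[(d)] The map $\delta_p\circ\trf\colon\Sigma\Sph[LB]_{h\TT}\to\Sph[E]$ is phantom.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Theorem \ref{general} to $\Sph[LB]\xrightarrow{\delta_p}\Sph[E]\to\Sph[E]^\wedge$ for all primes $\ell$, and use \eqref{defect}. Condition (a) implies (1) for all $\ell$, and (b) is (2) for all $\ell$. By Lemma \ref{phantom}, (d) is (4) for all $\ell$. If (3) holds for all $\ell$, then $\delta_pu$ is phantom, which implies (c). Finally, (c) implies (a) because $D_B$ factors through $u$.
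\end{proof}

\subsection{Monodromy}
Let $B$ be connected, and let $p\colon E\to B$ be a fibration with homotopy finite fiber $F$. For $g\in\pi_1B$, let $\Lambda(g)$ be the Lefschetz number of the monodromy of $g$ on $F$. The first application needs no finiteness assumption on $B$ or $E$.

\begin{corollary}\label{monodromy}
If \eqref{star} commutes up to weak homotopy, then $\Lambda(g)=\chi(F)$ for all $g\in\pi_1B$. In particular, for a finite covering $p$, the square \eqref{star} commutes up to weak homotopy if and only if $p$ is trivial.
\end{corollary}
\begin{proof}
Let $\ell$ be odd, and let $\delta\colon\Sph[LB]\to\Sph^\wedge$ be obtained from $\delta_p$ by collapsing $E$ to a point. By Theorem \ref{general} for $Y=*$, we have $\delta\circ\trf=0$. If the loop $\gamma$ represents $g$, the orbit of $\varphi(\gamma)$ defines an equivariant map $\TT/C\to LB$. Since $\pi_1\Sph^\wedge=0$, the restriction of $\delta$ to $\Sph[\TT/C]$ is $\lambda$ times the collapse map, where $\lambda=\Lambda(g^\ell)-\chi(F)$. The collapse map is equivariant. So $\lambda\cdot t'=0$, where $t'\colon\Sigma\Sph[BC]\to\Sph^\wedge$ is the restriction of $t$.

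The map $t'$ is non-zero. Indeed, the cofiber of $t$ is the Thom spectrum $\Sigma^2\CP^\infty_{-1}$. In its mod $\ell$ cohomology we have $P^1(x^{-1})=-x^{\ell-2}$, and $x^{\ell-2}$ restricts non-trivially to $BC$. So $P^1$ is non-zero on the bottom class of the cofiber of $t'$.

Thus $\ell$ divides $\lambda$. The traces of an integer matrix and of its $\ell$-th power agree modulo $\ell$, so $\ell$ divides $\Lambda(g)-\chi(F)$. This holds for every odd $\ell$, which proves the first claim. For a covering, $\Lambda(g)$ counts the fixed points of $g$ on $F$, so the monodromy must be trivial. Conversely, $\delta_p=0$ for a trivial covering by Proposition \ref{rules}(a).
\end{proof}

\begin{corollary}\label{aspherical}
Suppose that $B$ is an aspherical complex with finite skeleta, and that every non-trivial element of $\pi_1B$ has infinite cyclic centralizer. Then \eqref{star} commutes up to weak homotopy if and only if $\delta_p=0$. In this case, \eqref{star} and \eqref{starstar} commute as squares of infinite loop spaces.
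\end{corollary}
\begin{proof}
Assume that \eqref{star} commutes up to weak homotopy. We may treat the components of $E$ separately, so let $E$ be connected. The component of null-homotopic loops in $LB$ is equivalent to $B$ via $c$, and $\delta_pc=0$. Every other component is equivariantly equivalent to an orbit $O=\TT/C_n$, and $\Sph[O]\simeq\Sph\vee\Sigma\Sph$. On the first summand, $\delta_p$ vanishes by Corollary \ref{monodromy}. We may take the inclusion of the second summand to be the Atiyah dual $\Sigma\Sph\to\Sph[O]$ of $O\to*$. This map is equivariant, so it lifts to the homotopy fixed points, and $\delta_p$ vanishes on it by Theorem \ref{main}(c). Hence $\delta_p=0$. The remaining claims follow from \eqref{defect}.
\end{proof}

\section{Three examples}

\subsection{Weak homotopy cannot be replaced by homotopy}
The first example also shows that the completion in Theorem \ref{main}(b) is needed.

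\begin{proposition}
There is a fibration with homotopy finite fibers over a finite complex for which \eqref{star} commutes up to weak homotopy, but does not commute up to homotopy as a square of spaces.
\end{proposition}
\begin{proof}
Let $B_1$ be the aspherical presentation complex of
$$\Gamma=\langle a,s\mid sas^{-1}=a^3\rangle=H\rtimes\ZZ,\qquad H=\ZZ[1/3],$$
and let $M=K(H,1)$, regarded as a topological abelian group. The centralizer of a non-trivial element of $\Gamma$ is $H$ if the element lies in $H$, and is infinite cyclic otherwise. So each component of essential loops in $LB_1$ is equivalent to a circle or to $M$, which is a telescope of circles.

Let $b\colon B_1\to S^2$ collapse the $1$-skeleton. Its class generates $H^2(B_1;\ZZ)=\mathrm{Ext}(\ZZ/2,\ZZ)$. This class restricts non-trivially to $H^2(M;\ZZ)=\mathrm{Ext}(H,\ZZ)$, because the kernel of $H\to\ZZ/2$ has no non-zero homomorphism to $\ZZ$.

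Let $\kappa\colon U\to B_1$ be the covering given by the action $a(y)=y+1$, $s(y)=3y$ on $\ZZ/5$. Consider the maps $i_1=(\kappa,b\kappa)$ and $i_0=(\kappa,*)$ from $U$ to $B_1\times S^2$. Form $p_1\colon E_1\to B_1$ from $B_1\times S^2$ by attaching $U\times S^2$ along $i_1$ and $U\times S^3$ along $i_0$, as in Proposition \ref{rules}(d). The inclusion $j\colon B_1\times S^2\to E_1$ has a retraction, and
$$\delta_{p_1}=j_*(i_{1*}-i_{0*})\delta_\kappa.$$
The difference $i_{1*}-i_{0*}$ factors through the $1$-connected summand $\Sph[B_1]\wedge S^2$. So $\delta_{p_1}$ vanishes on every circle in $LB_1$. It also vanishes on the component of the constant loops. Hence it is phantom.

Let $v\in H^2(E_1;\ZZ)$ be pulled back from the generator of $H^2(S^2;\ZZ)$. As $a$ acts without fixed points, $\THH(\kappa^*)$ vanishes on the component $L_aB_1\simeq M$, by Theorem \ref{LM}. On this component, therefore,
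\begin{equation}\label{nonzero}
\delta_{p_1}^*v=-\ev^*\tr_\kappa^*\kappa^*b=-5\,b|_M=b|_M\neq0.
\end{equation}

Now put $B=B_1\times S^4$ and $p=p_1\times\Id$. Then $\delta_p=\delta_{p_1}\wedge\ev$ is phantom, so \eqref{star} commutes up to weak homotopy. It remains to detect \eqref{nonzero} on the space $A(B)$.

The ring spectrum $\Sph[\Omega S^4]$ is the free associative algebra on a class $x$ of degree $3$. Define a ring map $\psi\colon\Sph[\Omega S^4]\to\Sph[\Omega(M\times S^4)]$ by $x\mapsto ax$. Let $z\in\pi_4\bA(M\times S^4)$ be the image of $\eta_{S^4}[S^4]$ under $K(\psi)$. In $H_4(LS^4)\cong\ZZ$ we have $c_*[S^4]=\pm dx$, as we see by applying $\ev_*$. Since $\THH(\psi)$ is equivariant, the Dennis trace of $z$ has Hurewicz image $\pm d([a]\times x)$. Applying $\ev$ in the second factor, we find that $z$ maps to $\pm[a]\wedge[S^4]$ in $\pi_4(\Sph[LM]\wedge S^4)\cong H_0(LM)$.

Using the translation action of $M$, extend $z$ to a map
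$$m\colon\Sph[M]\wedge S^4\to\bA(M\times S^4)\to\bA(B).$$
By naturality, its composite to $\Sph[LB_1]\wedge S^4$ is, up to sign, induced by the inclusion of the component $L_aB_1$. By \eqref{nonzero}, $\delta_pD_Bm$ is non-zero on $H^6(-;\ZZ)$. So the two composites in \eqref{star} are not homotopic after precomposition with the adjoint $M_+\wedge S^4\to A(B)$ of $m$.
\end{proof}

\subsection{The homotopy fixed points cannot be omitted}

\begin{proposition}
There is a linear sphere bundle over $S^{12}$ for which \eqref{star} commutes as a square of spectra, while \eqref{starstar} fails on $\pi_{11}$.
\end{proposition}
\begin{proof}
Let $B=S^{12}$. The ring spectrum $\Sph[\Omega B]$ is free on a class $x$ of degree $11$. There is an equivariant splitting \cite{CC}, natural for self-maps of $S^{11}$,
$$\Sph[LB]\simeq\Sph\vee\bigvee_{n\geq1}Y_n,\qquad Y_n=\Sph[\TT]\wedge_{C_n}(S^{11})^{\wedge n}.$$
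Localized at $3$, the spectrum $Y_n$ is trivial for even $n$ and is $S^{11n}\vee S^{11n+1}$ for odd $n$. A map of degree $m$ acts on it $3$-locally as multiplication by $m^n$. Let $q\colon\Sph[LB]\to Y_1\to S^{11}$ be the equivariant projection.

For $\alpha\in\pi_{11}\Sph=\ZZ/504$, let $\ch_\alpha\colon\Sph[LB]\to\Sph$ be the equivariant map induced by the ring map $x\mapsto\alpha$. Choose $\alpha'$ of order $9$ and put $\alpha=3\alpha'$. We claim that
\begin{equation}\label{character}
\ch_\alpha=\ch_0+\alpha q.
\end{equation}
This is clear on $\Sph$ and on the induced spectrum $Y_1$. For $n\geq2$ we must show that $\ch_\alpha|_{Y_n}=0$. Away from $3$, this follows by precomposing with the map of degree $3$. At $3$, the equality $10\alpha'=\alpha'$ gives $(10^n-1)\ch_{\alpha'}|_{Y_n}=0$. The $3$-adic valuation of $10^n-1$ is $2+v_3(n)\leq n$. Hence $\ch_\alpha|_{Y_n}=3^n\ch_{\alpha'}|_{Y_n}=0$.

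The $J$-homomorphism is onto in degree $11$. So there is a vector bundle $\xi$ of even rank on $B$ with $\ch_{S^\xi}=\ch_\alpha$. Let $p\colon E=S^\xi\to B$. The map
$$(\ev\wedge q)\circ\mathrm{diag}\colon\Sph[LB]\to\Sph[B]\wedge S^{11}\simeq S^{11}\vee S^{23}$$
has components $q$ and, say, $w$. By naturality, $w$ is invariant under the map of degree $-1$. Thus $w$ vanishes $3$-locally on each summand, and $\alpha w=0$. Also $\alpha qc=0$, because $\alpha\cdot\pi_1\Sph=0$. Now \eqref{character} and Proposition \ref{rules}(c),(d) give
$$\delta_p=\iota\circ\alpha\circ q,$$
where $\iota\colon\Sph\to\Sph[E]$ is the inclusion of a point. This is non-zero on $\pi_{11}$. On the other hand, $qu$ factors through a map $Y_1^{h\TT}\simeq S^{12}\to S^{11}$. Hence $\delta_pu=0$, and so $\delta_pD_B=0$.
\end{proof}

\subsection{The finite type hypothesis cannot be omitted}

\begin{proposition}\label{infinite}
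There is a fibration with homotopy finite fibers for which \eqref{star} commutes as a square of spectra, while conditions \textup{(c)} and \textup{(d)} of Theorem \ref{main} fail.
\end{proposition}
\begin{proof}
Let $Z$ be the Poincar\'e homology sphere with an open ball removed. It is acyclic, and $G=\pi_1Z$ has order $120$. Let $Z'$ be its universal cover, and let $M=K(\QQ,1)$. The space $U=Z\times Z\times M$ has the involution $(z_1,z_2,m)\mapsto(z_2,z_1,-m)$. Let $B$ be its homotopy orbit space and $\kappa\colon U\to B$ the double covering. Note that $H_1(B;\QQ)=0$. Consider the coverings
$$\kappa_1\colon U_1=Z'\times Z\times M\to U,\qquad\kappa_2\colon U_2=Z\times Z'\times M\to U.$$
Form $p\colon E\to B$ from $U$ by attaching $U\times S^1$, $U_1\times S^2$ and $U_2\times S^3$ along $\Id$, $\kappa_1$ and $\kappa_2$. The inclusion $j\colon U\to E$ has a retraction. By Proposition \ref{rules}(d),
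$$\delta_p=j_*\delta',\qquad\delta'=\kappa_{1*}\delta_{\kappa\kappa_1}-\kappa_{2*}\delta_{\kappa\kappa_2}\colon\Sph[LB]\to\Sph[U]\simeq\Sph\vee\Sigma H\QQ.$$
The coverings $\kappa\kappa_1$ and $\kappa\kappa_2$ of $B$ are isomorphic, so the first component of $\delta'$ vanishes. Thus $\delta'$ is a class in $H^1(LB;\QQ)$. The Becker--Gottlieb terms do not contribute to it, since $H_1(B;\QQ)=0$.

Let $1\neq g\in G$ and $0\neq r\in\QQ$, and let $\gamma$ be the image in $B$ of the loop $(g,1,r)$. Its two lifts to $U$ are $(g,1,r)$ and $(1,g,-r)$. The first has $120$ closed lifts to $U_2$ and none to $U_1$, and for the second the roles are reversed. By Theorem \ref{LM} and equivariance, $\delta'(d[\gamma])=\pm240r\neq0$. So (c) and (d) fail on $\pi_1$.

It remains to show that $\delta'D_B$ induces the zero map $\pi_1\bA(B)\to\QQ$. Put $R=\ZZ[G\times G]$, and let $V_1,V_2$ be the permutation modules of the coverings $\kappa_1,\kappa_2$. The map in question is $\kappa^*$ followed by the difference of the homomorphisms
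$$K_1(R[\QQ])\xrightarrow{V_i\otimes_R-}K_1(\ZZ[\QQ])=\{\pm1\}\times\QQ\longrightarrow\QQ,\qquad i=1,2.$$
Write $\QQ$ as a union of infinite cyclic groups. For each of them, naturality of the Bass--Heller--Swan boundary identifies the corresponding homomorphism with
$$K_1(R[\ZZ])\to K_0(R)\xrightarrow{V_i\otimes_R-}K_0(\ZZ)=\ZZ.$$
By Swan's theorem, finitely generated projective $R$-modules are rationally free. So the last map is $120$ times the rank for both values of $i$, and the difference vanishes.
\end{proof}

\section{Final Remarks}

\subsection{Composition of transfers}
Let $q\colon B\to B'$ be a second fibration with homotopy finite fibers. By (A) and \eqref{defect},
$$\tr_{q\circ p}-\tr_p\circ\tr_q=\delta_p\circ D_B\circ q^*\circ\eta_{B'}.$$
If $p$ satisfies the hypothesis and the equivalent conditions of Theorem \ref{main}, this difference is phantom for every $q$. It is then zero whenever $B'$ is homotopy finite.

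\subsection{Further questions}
For an arbitrary total space $E$, Theorem \ref{general} still gives the equivalences of Theorem \ref{main} after composition with any map from $E$ to a space of finite type. We do not have a criterion for \eqref{star} itself in this generality, and Proposition \ref{infinite} shows that it would have to take a different form. We have also not addressed the question in \cite[5.1]{Ra} of choosing homotopies naturally in $p$.

\begin{thebibliography}{CCRY}

\bibitem[BG]{BG} J. C. Becker and D. H. Gottlieb, \emph{Transfer maps for fibrations and duality}, Compositio Math. 33 (1976).

\bibitem[BGT]{BGT} A. J. Blumberg, D. Gepner and G. Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. 260 (2014).

\bibitem[BHM]{BHM} M. B\"okstedt, W. C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).

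\bibitem[CC]{CC} G. Carlsson and R. L. Cohen, \emph{The cyclic groups and the free loop space}, Comment. Math. Helv. 62 (1987).

\bibitem[CCRY]{CCRY} S. Carmeli, B. Cnossen, M. Ramzi and L. Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.

\bibitem[CL]{CL} S. Carmeli and K. Luecke, \emph{The spectrum of units of algebraic $K$-theory}, arXiv:2410.10126.

\bibitem[DS]{DS} E. Dror Farjoun and J. Smith, \emph{A geometric interpretation of Lannes' functor $T$}, Ast\'erisque 191 (1990).

\bibitem[DGM]{DGM} B. I. Dundas, T. G. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[Dw]{Dw} W. G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974).

\bibitem[Fe]{Fe} M. Feshbach, \emph{The Segal conjecture for compact Lie groups}, Topology 26 (1987).

\bibitem[KM]{KM} J. R. Klein and C. Malkiewich, \emph{The transfer is functorial}, arXiv:1603.01872; published 2018, corrigendum 2022.

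\bibitem[KMR]{KMR} J. R. Klein, C. Malkiewich and M. Ramzi, \emph{On the multiplicativity of the Euler characteristic}, arXiv:2211.04992.

\bibitem[LMN]{LMN} G. Lehner, C. Malkiewich and F. Naef, \emph{The Becker--Gottlieb transfer is not functorial: An example based on units of group rings}, arXiv:2610.18720.

\bibitem[LM]{LM} J. A. Lind and C. Malkiewich, \emph{The transfer map of free loop spaces}, arXiv:1604.03067.

\bibitem[LNR]{LNR} S. Lun{\o}e-Nielsen and J. Rognes, \emph{The topological Singer construction}, arXiv:1010.5633.

\bibitem[Lu]{Lu} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.

\bibitem[MSZ]{MSZ} J. P. May, V. P. Snaith and P. Zelewski, \emph{A further generalization of the Segal conjecture}, Quart. J. Math. Oxford 40 (1989).

\bibitem[Mi]{Mi} S. A. Mitchell, \emph{The Morava $K$-theory of algebraic $K$-theory spectra}, $K$-Theory 3 (1990).

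\bibitem[NaS]{NaS} F. Naef and R. Stoll, \emph{The Becker--Gottlieb transfer is not functorial: An example using $C_\infty$-algebras}, arXiv:2610.18718.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Ra]{Ra} G. Raptis, \emph{On transfer maps in the algebraic $K$-theory of spaces}, arXiv:1901.05539.

\bibitem[RW]{RW} J. Rognes and C. Weibel, \emph{Two-primary algebraic $K$-theory of rings of integers in number fields}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Wa]{Wa} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, in: Lecture Notes in Math. 1126, Springer, 1985.

\end{thebibliography}

\end{document}
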